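\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\sq}{\mathbin{\square}}
\newcommand{\di}{\mathbin{\lozenge}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\res}{\mathsf{r}}
\newcommand{\Ztwo}{\mathbb{Z}_2}

\title{Finite DTC sets for measure algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subset of the second dual of a Banach algebra $A$ is DTC if the elements of $A$ can be
recognized by comparing the two Arens products against that subset alone.
We prove that the measure algebra $M(G)$ has a two-element DTC set for every compact or
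non-precompact topological group $G$ of size below the first measurable cardinal.
In particular, for locally compact groups of such size the Ghahramani--Lau conjecture
is witnessed by two elements.
Some bound on the size is necessary: if $\kappa$ is supercompact then $M(\Ztwo^\kappa)$
has no DTC set of cardinality less than $\kappa$.
For the group algebra of a compact group two characters always suffice.
\end{abstract}


\section{Introduction}

The multiplication of a Banach algebra $A$ has two canonical extensions to the second dual
$A^{**}$, the Arens products $\sq$ and $\di$. For $D\subseteq A^{**}$ put
\[
Z(D):=\{m\in A^{**}\mid m\sq v=m\di v\text{ for all }v\in D\}.
\]
The set $Z(A^{**})$ is the (left) topological centre,
and $A$ is (left) \emph{strongly Arens irregular} if that set is $A$.
Following Dales, Lau and Strauss~\cite{DLS1},
say that $D$ is a \emph{DTC set for $A$} if already $Z(D)=A$.

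The group algebra $L^1(G)$ of every locally compact group is strongly Arens
irregular~\cite{IPU,LL}.
Ghahramani and Lau~\cite{GL} conjectured the same for the measure algebra $M(G)$.
Neufang~\cite{N} proved this for large classes of non-compact groups,
and Losert, Neufang, Pachl and Stepr\={a}ns~\cite{LNPS}
for all locally compact groups and all Polish groups.

Much less is known about the size of DTC sets.
For a discrete group two ultrafilters are enough~\cite[12.15]{DLS1},
and Pachl and Stepr\={a}ns~\cite{PS} study when a single ultrafilter determines
the topological centre of $\beta G$.
Finite determining sets, in several senses, have been found for other algebras over
non-compact groups~\cite{BIP,FNP,FS}; see also~\cite{FG}.
Those constructions move large sets apart by translations,
which cannot be done in a compact group.
Dales, Lau and Strauss~\cite{DLS2} show that the whole spectrum of $L^\infty(G)$
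is a DTC set for $L^1(G)$, and ask whether for compact $G$ a finite or countable part of it
will do.
To our knowledge no finite DTC set has been found for $L^1(G)$ or $M(G)$
even when $G$ is the circle.

Call a group $G$ \emph{small} if there is no measurable cardinal $\leq\abs{G}$.
This covers all groups of size below the first inaccessible cardinal,
and it is consistent with ZFC that every group is small.
Here we prove that $M(G)$ has a two-element DTC set
whenever $G$ is small and either not precompact (Theorem~\ref{th:nonprecompact})
or compact (Theorem~\ref{th:compact}).
If the elements are required to be characters of $M(G)^*$,
then two suffice in the first case and four in the second.
For every compact $G$, small or not, two characters of $L^\infty(G)$ form a DTC set
for $L^1(G)$ (Theorem~\ref{th:L1}), which answers the question just mentioned.
The number two is optimal for all infinite abelian groups.
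As a by-product, strong Arens irregularity of $M(G)$ extends
to all small complete groups.

The restriction to small groups may look like a defect of the method,
since the theorem in~\cite{LNPS} needs no such restriction.
However, it cannot be omitted.
We prove in Theorem~\ref{th:large} that for a sufficiently large cardinal $\kappa$
every DTC set for $M(\Ztwo^\kappa)$ has at least $\kappa$ elements.
Thus the assertion that the measure algebra of every locally compact group has a finite DTC set
is true if there are no measurable cardinals, and false if there is a supercompact one.

Our proofs build on the factorization method of Neufang~\cite{N},
the thinness of singular measures established in~\cite{LNPS},
and the separation argument in~\cite[\S2]{PS}.
The main new step is Theorem~\ref{th:factor},
in which one pair of ultrafilters yields a factorization
for all singular measures on a compact group at once.


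\section{Preliminaries}
\label{sec:prelim}

Topological groups are Hausdorff, scalars are complex,
and limits in dual spaces are weak$^*$ limits.
We fix a non-principal ultrafilter $p$ on $\omega=\{0,1,2,\dots\}$.

Let $A$ be a Banach algebra. For $a,b\in A$, $h\in A^*$ and $m,v\in A^{**}$ define
\begin{align*}
\pair{h\cdot a}{b}&:=\pair{h}{ab}, &
\pair{m\sq v}{h}&:=\pair{m}{v\cdot h},\\
\pair{v\cdot h}{a}&:=\pair{v}{h\cdot a}, &
\pair{m\di v}{h}&:=\pair{v}{\,b\mapsto\pair{m}{b\cdot h}}.
\end{align*}
Both products are associative.
They agree when one factor is in $A$, and then we omit the product sign.
Hence $Z(D)$ is a linear space that contains $A$.
The mappings $v\mapsto v\cdot h$ and $v\mapsto m\di v$ are weak$^*$ continuous.
We write $Z(u,v)$ for $Z(\{u,v\})$, and so on.

For a topological group $G$ with identity $e_G$,
let $M(G)$ be the convolution algebra of finite Radon measures on $G$.
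Identify $z\in G$ with its point mass, so that $\mu z$ is the right translate of $\mu$ by $z$.
Both $M(G)$ and $M(G)^{**}$ are abstract $L$-spaces,
and $m\in M(G)^{**}$ belongs to $M(G)$ if $\abs{m}$ does.
The dual $M(G)^*$ is a commutative von Neumann algebra,
and $h\mapsto z\cdot h$ is an automorphism of it for each $z\in G$.

The weak$^*$ closure of $G$ in $M(G)^{**}$ is $\beta G$,
the space of ultrafilters on the \emph{set} $G$.
It consists of characters of $M(G)^*$, and on it $\sq$ and $\di$ are the operations
considered in~\cite{PS}.
For $v\in\beta G$ we have
\begin{equation}
\label{eq:basic}
\pair{m\sq v}{h}=\pair{m}{\lim_{z\to v}z\cdot h},
\qquad
\pair{m\di v}{h}=\lim_{z\to v}\pair{m}{z\cdot h}.
\end{equation}

A \emph{band} is a closed subspace $B\subseteq M(G)$ such that
$\nu\ll\mu\in B$ implies $\nu\in B$.
Two bands are \emph{orthogonal}, written $\perp$, if their elements are mutually singular.
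Bands correspond to projections $1_B\in M(G)^*$.
We identify $B^*$ with $1_BM(G)^*$,
and $B^{**}$ with the functionals that vanish on $(1-1_B)M(G)^*$.
Say that $B$ is \emph{invariant} if $Bz=B$ for all $z\in G$.
In that case, by~\eqref{eq:basic}, both $m\sq v$ and $m\di v$ lie in $B^{**}$
for $m\in B^{**}$ and $v\in\beta G$.

Say that a family $\{v_i\}$ in $\beta G$ is \emph{free on} an invariant band $B$
if for any $h_i$ in the unit ball of $B^*$ there is $h$ in the unit ball of $B^*$
such that $v_i\cdot h=h_i$ for all $i$.

\begin{lemma}
\label{lem:positive}
If $\{v\}$ is free on $B$ and $m\in Z(v)\cap B^{**}$ then $\abs{m}\in Z(v)$.
\end{lemma}

\begin{proof}
Freeness gives $\norm{m\sq v}=\norm{m}$.
Right multiplication by $v$ is a positive contraction for either product.
Hence $\abs{m\sq v}=\abs{m\di v}$ is dominated by both $\abs{m}\sq v$ and $\abs{m}\di v$,
whose norms are at most $\norm{m}$.
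As the norm is additive on positive elements, all three are equal.
\end{proof}

Smallness enters only through the next lemma.
The end of its proof is a variant of Sierpi\'nski's argument that
non-principal ultrafilters are not measurable,
a fact applied to topological centres by Glasner~\cite{Gl}.

\begin{lemma}
\label{lem:normal}
Let $G$ be small, $B\subseteq M(G)$ a band, and $m\in B^{**}$ positive. If
\[
\pair{m}{\lim_{n\to p}h_n}=\lim_{n\to p}\pair{m}{h_n}
\]
for every sequence $\{h_n\}$ in the unit ball of $B^*$, then $m\in B$.
\end{lemma}

\begin{proof}
Take a maximal family $\{\mu_j\}_{j\in J}$ of mutually singular probability measures in $B$.
Then $B$ is the $\ell^1$-sum of the spaces $L^1(\mu_j)$,
and $B^*$ is the $\ell^\infty$-sum of the spaces $L^\infty(\mu_j)$.
By the assumption, the restriction of $m$ to $L^\infty(\mu_j)$ is countably additive,
so it is given by a positive $\nu_j\in L^1(\mu_j)$.
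Since $\sum_j\norm{\nu_j}\leq\norm{m}$, we may form $m':=m-\sum_j\nu_j$.
This functional is positive, satisfies the same assumption,
and vanishes on each $L^\infty(\mu_j)$.

On $\ell^\infty(J)\subseteq B^*$, therefore, $m'$ is a countably additive measure $\eta$
that is defined on all subsets of $J$ and vanishes on singletons.
Measurable cardinals are strong limits, so none of them is $\leq\abs{J}$.
Hence $\eta$ has no atoms,
and there are functions $r_n\colon J\to\{-1,1\}$ mutually orthogonal in $L^2(\eta)$.
Let $r:=\lim_{n\to p}r_n$. Then $\lim_{n\to p}rr_n=1$, and by Bessel's inequality
\[
\norm{m'}=\pair{m'}{1}=\lim_{n\to p}\int rr_n\,d\eta=0.
\qedhere
\]
\end{proof}


\section{Non-precompact groups}
\label{sec:nonprecompact}

In this section $G$ is a topological group that is not precompact.
Then there is a neighbourhood $U$ of $e_G$ such that $G\neq FUF$ for every finite
$F\subseteq G$; see~\cite{BT} or~\cite[Th.5]{P}.
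We use this to obtain a countable substitute for~\cite[Lemma~2.3]{PS}
that applies to all compact sets.

\begin{lemma}
\label{lem:sequence}
There is a sequence $\{z_k\}_{k\in\omega}$ in $G$ with this property:
For each compact $C\subseteq G$ there is $k(C)\in\omega$ such that
\[
z_kz_l^{-1}\notin C\quad\text{and}\quad z_kz_i^{-1}z_jz_l^{-1}\notin C
\]
whenever the indices in the word are distinct and the largest of them is at least $k(C)$.
\end{lemma}

\begin{proof}
Take a symmetric $U$ as above, and an open $V\ni e_G$ with $V^{-1}V\subseteq U$.
Let $S_n$ be the finite set of values of those words of the two forms
whose indices are distinct and have maximum $n$.
Each such word is $az_n^{\pm1}b$, where $a$ and $b$ depend only on $z_0,\dots,z_{n-1}$.
So the choices of $z_n$ for which $S_n$ meets $\bigcup_{k<n}S_kU$
all lie in a set $FUF$ with $F$ finite.
Recursively choose $z_n$ outside of that set.
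Then each set $xV$ meets at most one $S_n$,
and hence each compact set meets only finitely many.
\end{proof}

\begin{lemma}
\label{lem:bands}
There are bands $E_0\subseteq E_1\subseteq\dots$ whose union is dense in $M(G)$ and
\begin{align}
\label{eq:sep1}
E_kz_k&\perp E_lz_l &&\text{for }k\neq l,\\
\label{eq:sep2}
E_kz_kz_i^{-1}&\perp E_lz_lz_j^{-1} &&\text{for distinct }i,j,k,l.
\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the countable group generated by the elements $z_k$.
Take a maximal family $\Sigma$ of mutually singular probability measures,
each equivalent to all its right translates by $\Gamma$.
If $\mu\geq0$ is singular to all of them then so is $\sum_{y\in\Gamma}c_y\mu y$
for any summable $c_y>0$, and by maximality $\mu=0$.
Thus $M(G)$ is the $\ell^1$-sum of the $\Gamma$-invariant bands $L^1(\sigma)$, $\sigma\in\Sigma$,
and it is enough to define $E_k$ within each of them.

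Given $\sigma$, choose compact sets $C_0\subseteq C_1\subseteq\dots$ with $\sigma(C_k)\to1$.
By starting with empty sets and repeating terms we arrange that
$k\geq k(C_k^{-1}C_k)$ whenever $C_k\neq\emptyset$.
Let $E_k\cap L^1(\sigma)$ consist of the measures in $L^1(\sigma)$ carried by $C_k$.
For distinct $i,j,k,l$ with $k>l$, a common point of $C_kz_kz_i^{-1}$ and $C_lz_lz_j^{-1}$
would give $z_kz_i^{-1}z_jz_l^{-1}\in C_k^{-1}C_k$, contrary to Lemma~\ref{lem:sequence}.
That proves~\eqref{eq:sep2}, and~\eqref{eq:sep1} follows in the same way.
\end{proof}

\begin{theorem}
\label{th:nonprecompact}
Let $G$ be a small topological group that is not precompact.
Then there are $v_0,v_1\in\beta G$ such that $\{v_0,v_1\}$ is a DTC set for $M(G)$.
\end{theorem}

\begin{proof}
For $t=0,1$ put $v_t:=\lim_{n\to p}z_{2n+t}$.
Write $q_k:=1_{E_k}$, so that the projection of $E_kz$ is $z^{-1}\cdot q_k$.
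Given $t$ and a sequence $\{h_n\}$ in the unit ball of $M(G)^*$, define
\begin{equation}
\label{eq:glue}
h:=\sum_{n\in\omega}z_{2n+t}^{-1}\cdot(q_{2n+t}h_n).
\end{equation}
The terms have disjoint supports by~\eqref{eq:sep1}. Hence $\norm{h}\leq1$ and
\begin{equation}
\label{eq:agree}
q_{2n+t}\,(z_{2n+t}\cdot h)=q_{2n+t}\,h_n .
\end{equation}
As the union of the bands $E_k$ is dense, it follows that $v_t\cdot h=\lim_{n\to p}h_n$.
Constant sequences show that $\{v_t\}$ is free on $M(G)$.

Take any non-zero $m\in Z(v_0,v_1)$.
By Lemma~\ref{lem:positive} we may assume that $m\geq0$ and $\norm{m}=1$.
Let $f_t$ be the projection given by~\eqref{eq:glue} with all $h_n=1$. Then $v_t\cdot f_t=1$.
So by~\eqref{eq:basic}, for any $\varepsilon>0$ there are an even $i$ and an odd $j$ such that
\[
\pair{m}{z_i\cdot f_0}>1-\varepsilon
\quad\text{and}\quad
\pair{m}{z_j\cdot f_1}>1-\varepsilon .
\]
Now $z_i\cdot f_0$ is the sum of $q_i$ and the projections of the bands $E_kz_kz_i^{-1}$
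with $k\neq i$ even, and similarly for $z_j\cdot f_1$.
From~\eqref{eq:sep2} we get $(z_i\cdot f_0)(z_j\cdot f_1)\leq q_{\max(i,j)}$,
and so $\pair{m}{q_{\max(i,j)}}>1-2\varepsilon$.
Thus $\pair{m}{q_k}\to1$.

Finally take any $\{h_n\}$ in the unit ball, and define $h$ by~\eqref{eq:glue} with $t=0$.
By~\eqref{eq:agree} we have $\pair{m}{z_{2n}\cdot h-h_n}\to0$. Therefore
\[
\pair{m}{\lim_{n\to p}h_n}=\pair{m\sq v_0}{h}=\pair{m\di v_0}{h}=\lim_{n\to p}\pair{m}{h_n},
\]
and $m\in M(G)$ by Lemma~\ref{lem:normal}.
\end{proof}


\section{Group algebras of compact groups}
\label{sec:L1}

In this section and the next, $G$ is an infinite compact group.
Denote by $\lambda_K$ the Haar probability measure of a closed subgroup $K$,
and put $\lambda:=\lambda_G$.
Then $M(G)$ is the sum of two invariant bands:
the ideal $L^1(G)$, and the band $M_s$ of the measures singular to $\lambda$.

Let $\mathcal K$ be the family of closed normal subgroups $K$ for which $G/K$ is metrizable.
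It is closed under countable intersections.
By the Peter--Weyl theorem, every neighbourhood of $e_G$ contains a member of $\mathcal K$,
and every continuous function on $G$ is constant on the cosets of a member of $\mathcal K$.

For $m\in M(G)^{**}$ let $\res(m)\in M(G)$ be the restriction of $m$ to $C(G)$.
If $a\in L^1(G)$ and $h\in M(G)^*$ then $h\cdot a$ and $a\cdot h$ are continuous functions.
Hence, as in~\cite{IPU},
\begin{equation}
\label{eq:res}
m\sq v=m\,\res(v)\ \text{ if }m\in L^1(G)^{**},
\qquad
m\di v=\res(m)\,v\ \text{ if }v\in L^1(G)^{**}.
\end{equation}

We define two characters of $L^\infty(G)$, one governed by measure and the other by category.
By the theorem of A.~and C.~Ionescu Tulcea~\cite{IT}, combined with inversion in $G$,
there is a lifting $\rho$ that commutes with right translations.
That is, $\rho$ is a unital $*$-homomorphism that assigns to each $f\in L^\infty(G)$
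a bounded measurable function in the class $f$, and $\rho(z\cdot f)(x)=\rho(f)(xz)$
for all $x,z\in G$.
Say that $v\in\beta G$ is \emph{generic} if it contains all neighbourhoods of $e_G$
and all dense open subsets of $G$.
Take any generic $v$ and put
\begin{equation}
\label{eq:phi}
\pair{\varphi_0}{f}:=\rho(f)(e_G),\qquad \varphi_1:=\varphi_0\di v .
\end{equation}
Then $\pair{\varphi_0}{z\cdot f}=\rho(f)(z)$ and $\pair{\varphi_1}{f}=\lim_{z\to v}\rho(f)(z)$.

On $C(G)$ the character $\varphi_0$ is evaluation at a point $x_0$.
For continuous $f$ we get $f(x_0z)=\rho(f)(z)=f(z)$ for almost all $z$, whence $x_0=e_G$.
It follows that $\rho$ fixes continuous functions, and so $\rho(1_U)\geq1_U$ for open $U$.
Thus $\res(\varphi_0)=\res(\varphi_1)=e_G$, and $\pair{\varphi_1}{1_U}=1$ for every dense open $U$.

\begin{lemma}
\label{lem:category}
$\norm{\mu\varphi_0-\mu\varphi_1}\geq\norm{\mu}$ for every $\mu\in M_s$.
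\end{lemma}

\begin{proof}
Let $\varepsilon>0$.
Choose a compact set $N$ with $\lambda(N)=0$ and $\abs{\mu}(G\setminus N)<\varepsilon$.
Choose $\psi\in C(G)$ with $\abs{\psi}\leq1$ and an open $V\ni e_G$ such that
\[
\Bigl\lvert\int\psi(yz)\,d\mu(y)\Bigr\rvert>\norm{\mu}-\varepsilon\quad\text{for }z\in V.
\]
By the outer regularity of $\lambda$ there is $K\in\mathcal K$ with $\lambda(NK)=0$.
Take a countable $Y\subseteq G$ such that $KY$ is dense,
and an open set $O\supseteq NKY$ with $\norm{\mu}\lambda(O)<\varepsilon\lambda(V)$.
The set $U:=\{x\in G\mid Nx\subseteq O\}$ is open, and it is dense because it contains $KY$.

Put $f:=\psi1_O$ and $F:=f\cdot\mu$, so that $F(x)=\int f(yx)\,d\mu(y)$.
Then $\int\abs{F}\,d\lambda<\varepsilon\lambda(V)$.
Hence there is $z\in V$ for which
\[
\abs{\pair{\mu\varphi_0}{z\cdot f}}=\abs{\pair{\varphi_0}{z\cdot F}}=\abs{\rho(F)(z)}<\varepsilon.
\]
On the other hand, for $x$ in the dense open set $Uz^{-1}$ the value $F(xz)$
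is within $\varepsilon$ of $\int\psi(yxz)\,d\mu(y)$, which is a continuous function of $x$.
So $\pair{\mu\varphi_1}{z\cdot f}=\pair{\varphi_1}{z\cdot F}$
is within $\varepsilon$ of $\int\psi(yz)\,d\mu(y)$.
Therefore $\norm{\mu\varphi_0-\mu\varphi_1}>\norm{\mu}-3\varepsilon$.
\end{proof}

\begin{theorem}
\label{th:L1}
For every infinite compact group $G$, the set $\{\varphi_0,\varphi_1\}$
is a DTC set for $L^1(G)$. No single character of $L^\infty(G)$ forms one.
\end{theorem}

\begin{proof}
Take $m\in L^1(G)^{**}\cap Z(\varphi_0,\varphi_1)$ and put $\mu:=\res(m)$.
After subtracting from $m$ the absolutely continuous part of $\mu$, we may assume $\mu\in M_s$.
By~\eqref{eq:res} we have $m=m\sq\varphi_t=m\di\varphi_t=\mu\varphi_t$ for $t=0,1$.
Lemma~\ref{lem:category} gives $\mu=0$, and then $m=0$.

If $\varphi$ is any character of $L^\infty(G)$ then $x:=\res(\varphi)$ is a point of $G$.
For $m:=\varphi x^{-1}$ we have $\res(m)=e_G$.
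So $m\notin L^1(G)$, but $m\sq\varphi=\varphi=m\di\varphi$ by~\eqref{eq:res}.
\end{proof}


\section{Measure algebras of compact groups}
\label{sec:compact}

We now turn to singular measures.
The following factorization theorem holds without any restriction on the size of $G$.

\begin{theorem}
\label{th:factor}
There are generic $v_0,v_1\in\beta G$ with this property:
For any $h_0,h_1$ in the unit ball of $M_s^*$ there is $h$ in the unit ball of $M_s^*$ such that
\begin{equation}
\label{eq:factor}
v_t\cdot(g\cdot h)=g\cdot h_t\quad\text{for all }g\in G\text{ and }t=0,1.
\end{equation}
\end{theorem}

The obstacle is that $M_s$ may contain many more mutually singular measures
than a given measure has translates,
so that translations cannot be chosen by a recursion that runs through $M_s$.
We shall instead run the recursion in a Tychonoff cube, and pull the result back to $G$.

The proof uses three lemmas.
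The first two adapt the decomposition and the thinness theorem of~\cite{LNPS};
we need a localized form, and include the proofs.
Denote by $\wt(X)$ the weight of a space $X$.
A measure $\mu$ is \emph{$K$-invariant} if $\mu z=\mu$ for all $z\in K$.
For an infinite cardinal $\tau$, say that a non-zero positive measure $\sigma$ has
\emph{type $\tau$} if
\begin{itemize}
\item
$\sigma$ is $K$-invariant for some closed normal subgroup $K$ with $\wt(G/K)\leq\tau$, and
\item
$\sigma$ is singular to every $L$-invariant measure,
for every closed normal subgroup $L$ with $\wt(G/L)<\tau$.
\end{itemize}
Translates and finite sums of measures of type $\tau$ have type $\tau$.

\begin{lemma}
\label{lem:types}
$M_s$ is the $\ell^1$-sum of orthogonal bands $B_i$, $i\in I$,
where $B_i$ is generated by the right translates of a measure $\sigma_i$ of some type $\tau_i$.
\end{lemma}

\begin{proof}
By Zorn's lemma it is enough to find a measure that has a type
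below any non-zero positive $\mu\in M_s$.
Let $\tau$ be the least value of $\wt(G/K)$ over the closed normal subgroups $K$ such that
$\sigma:=\mu\wedge\nu\neq0$ for some positive $K$-invariant $\nu$,
and fix $K$ and $\nu$ that attain it.
A measure invariant under an open subgroup is absolutely continuous, so $\tau$ is infinite.
The density of $\sigma$ with respect to $\nu$ is almost everywhere
the limit of a sequence of continuous functions,
so it may be taken constant on the cosets of some $K'\in\mathcal K$.
Then $\sigma$ is $(K\cap K')$-invariant and $\wt(G/(K\cap K'))\leq\tau$.
By the minimality of $\tau$, the measure $\sigma$ has type $\tau$.
\end{proof}

\begin{lemma}
\label{lem:thin}
Let $\sigma$ have type $\tau$, let $L$ be a closed normal subgroup with $\wt(G/L)<\tau$,
and let $U$ be an open neighbourhood of a point $x\in G$.
Then there is a compact $T\subseteq U\cap Lx$ such that $\{\sigma z\mid z\in T\}$
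contains $2^\tau$ mutually singular measures.
\end{lemma}

\begin{proof}
We may assume that $x=e_G$ and $\norm{\sigma}=1$.
If $K$ is closed and normal with $\wt(G/K)<\tau$, then
$\sigma$ is carried by a countable union $N$ of compact sets for which
$\int(\sigma z)(N)\,d\lambda_K(z)=(\sigma*\lambda_K)(N)=0$. Hence
\begin{equation}
\label{eq:ae}
\sigma z\perp\sigma\quad\text{for $\lambda_K$-almost all }z\in K.
\end{equation}

First let $\tau=\aleph_0$, so that $L$ is open.
By~\eqref{eq:ae} with $K=G$, from any finite list of non-empty open sets we can pick
one point each so that the corresponding translates of $\sigma$ are mutually singular.
Moreover, $\norm{\sigma z-\sigma z'}$ is a lower semicontinuous function of $(z,z')$.
So there are non-empty open sets $U_s$, indexed by finite binary sequences, such that
$T:=\overline{U_\emptyset}\subseteq U\cap L$,
$\overline{U_{s0}}\cup\overline{U_{s1}}\subseteq U_s$, and
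$\norm{\sigma z-\sigma z'}>2-2^{-n}$ whenever $z\in U_s$, $z'\in U_{s'}$
and $s\neq s'$ have length $n$.
Pick one point from the intersection along each branch.

Now let $\tau>\aleph_0$.
After intersecting $L$ with a member of $\mathcal K$ we may assume $T:=L\subseteq U$.
For $\alpha<\tau$ we define decreasing subgroups $L_\alpha$ and points $y_\alpha\in L_\alpha$.
Each $L_\alpha$ will be the intersection of $L$ with at most $\abs{\alpha}$ members of $\mathcal K$,
so that $\wt(G/L_\alpha)<\tau$.
Start with $L_0:=L$, and take intersections at limit ordinals.
Given $L_\alpha$, use~\eqref{eq:ae} to choose $y_\alpha\in L_\alpha$ with
$\norm{\sigma y_\alpha-\sigma}=2$.
This equality is witnessed by countably many continuous functions,
all constant on the cosets of some $K\in\mathcal K$.
Put $L_{\alpha+1}:=L_\alpha\cap K$.
Then $\sigma$ and $\sigma y_\alpha$ have mutually singular images in $G/L_{\alpha+1}$.

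Form a binary tree of cosets of height $\tau$ as follows.
The root is $L$.
For a node at level $\alpha$, which is a coset of $L_\alpha$, fix a point $c$ in it
and let its successors be $L_{\alpha+1}c$ and $L_{\alpha+1}y_\alpha c$.
At limit levels take intersections, which are non-empty by compactness.
Pick one point from the intersection along each of the $2^\tau$ branches.
If the branches of $z$ and $z'$ split at the node $L_\alpha c$,
then the images of $\sigma z$ and $\sigma z'$ in $G/L_{\alpha+1}$
are those of $\sigma c$ and $\sigma y_\alpha c$.
Hence $\sigma z\perp\sigma z'$.
\end{proof}

The third lemma is a version of the construction of Bernstein sets.
Put $Q_\tau:=[0,1]^\tau$.
Say that a set $\mathcal C$ of Radon probability measures on $Q_\tau$ is \emph{large} if it is
weak$^*$ compact and, for any collection of fewer than $2^\tau$ measures on $Q_\tau$,
some member of $\mathcal C$ is singular to them all.

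\begin{lemma}
\label{lem:bernstein}
For every infinite $\tau$ there are $2^\tau$ mutually orthogonal bands in $M(Q_\tau)$,
each of which meets every large set.
\end{lemma}

\begin{proof}
The space of Radon probability measures on $Q_\tau$ has weight $\tau$,
so it has at most $2^\tau$ closed subsets.
List all pairs consisting of a large set and an ordinal less than $2^\tau$
as $(\mathcal C_\xi,c_\xi)$, $\xi<2^\tau$.
Recursively choose $\theta_\xi\in\mathcal C_\xi$ singular to all $\theta_\zeta$, $\zeta<\xi$.
The band with index $c$ is the one generated by $\{\theta_\xi\mid c_\xi=c\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:factor}]
Index the bands in Lemma~\ref{lem:bernstein} as $R^\tau_{ts}$,
where $t\in\{0,1\}$ and $s$ is a non-empty finite subset of $Q_\tau$.
Take $B_i$, $\sigma_i$ and $\tau_i$ from Lemma~\ref{lem:types},
and closed normal subgroups $K_i$ such that $\sigma_i$ is $K_i$-invariant and
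$\wt(G/K_i)\leq\tau_i$. Note that $G/K_i$ is infinite.
Let $\pi_i\colon G\to Q_{\tau_i}$ be the quotient mapping onto $G/K_i$
followed by a topological embedding.
The induced mapping of measures, also written $\pi_i$, is isometric on $K_i$-invariant measures.

For non-empty finite $s\subseteq Q_{\tau_i}$ let $\sigma_{is}$ be the sum of the measures
$\sigma_iy$, with one $y$ from each coset of $K_i$ contained in $\pi_i^{-1}(s)$. Put
\[
B_{its}:=\{\mu\in B_i\mid\pi_i(\abs{\mu})\in R^{\tau_i}_{ts}\}.
\]
These are mutually orthogonal bands.

Let $\mathcal F$ be the set of pairs $F=(J,E)$ of non-empty finite sets
$J\subseteq I$ and $E\subseteq G$, directed by inclusion. For $i\in J$ write
\[
s(F,i):=\bigcup\{\pi_j(E)\mid j\in J,\ \tau_j=\tau_i\}.
\]
This set depends on $i$ only through $\tau_i$.
Let $X_t(F)$ be the set of those $z\in G$ for which
\begin{equation}
\label{eq:target}
\sigma_{is}\,g^{-1}zg\in B_{its}
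\quad\text{for all }g\in E,\text{ where }s=s(F,i),
\end{equation}
holds for every $i\in J$.

We shall prove that $X_t(F)$ meets every non-empty open $U\subseteq G$.
Treat the finitely many cardinals $\tau\in\{\tau_i\mid i\in J\}$ in increasing order.
Suppose that $x\in U$ satisfies~\eqref{eq:target} for all $i\in J$ with $\tau_i<\tau$.
Let $L$ be the intersection of the groups $K_i$ for these $i$, with $L=G$ if there are none.
Then $\wt(G/L)<\tau$, and every $z\in Lx$ satisfies~\eqref{eq:target} for the same $i$,
because $\sigma_{is}g^{-1}$ is $K_i$-invariant.

Let $J':=\{i\in J\mid\tau_i=\tau\}$, and let $s$ be the common value of $s(F,i)$ for $i\in J'$.
The measure $\sigma:=\sum_{i\in J'}\sum_{g\in E}\sigma_{is}g^{-1}$ has type $\tau$.
By Lemma~\ref{lem:thin} there are a compact $T\subseteq U\cap Lx$ and a set $T'\subseteq T$
of cardinality $2^\tau$ such that the measures $\sigma z$, $z\in T'$, are mutually singular.
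Define a weak$^*$ continuous mapping from $T$ to the probability measures on $Q_\tau$ by
\[
\theta(z):=\frac1{\norm{\sigma}}\sum_{i\in J'}\sum_{g\in E}\pi_i(\sigma_{is}\,g^{-1}zg).
\]
For fixed $i$ and $g$, the measures $\sigma_{is}g^{-1}zg$ with $z\in T'$
are mutually singular and $K_i$-invariant, so their images under $\pi_i$ are mutually singular.
Consequently any one measure on $Q_\tau$ is singular to $\theta(z)$
for all but countably many $z\in T'$.
Thus $\theta(T)$ is large, and there is $z\in T$ with $\theta(z)\in R^\tau_{ts}$.
Every term of $\theta(z)$ lies in the same band,
so $z\in U$ satisfies~\eqref{eq:target} for all $i\in J$ with $\tau_i\leq\tau$.
That completes the induction, and $X_t(F)$ is dense.

It follows that there is a generic ultrafilter $v_{tF}$ containing $X_t(F)$.
Let $v_t\in\beta G$ be a cluster point of the net $\{v_{tF}\}_{F\in\mathcal F}$.
Then $v_t$ is generic too.

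Now take $h_0,h_1$ in the unit ball of $M_s^*$.
On $L^1(\sigma_{is})$ the functional $h_t$ is given by a measurable function of modulus at most $1$.
By Lusin's theorem there is $\psi_{its}\in C(G)$ with $\abs{\psi_{its}}\leq1$ and
\begin{equation}
\label{eq:lusin}
\Bigl\lvert\pair{h_t}{\mu}-\int\psi_{its}\,d\mu\Bigr\rvert\leq\frac1{\abs{s}}
\quad\text{whenever }\abs{\mu}\leq\sigma_{is}.
\end{equation}
Define $h$ by $\pair{h}{\mu}:=\int\psi_{its}\,d\mu$ for $\mu\in B_{its}$,
and let $h$ vanish on the measures singular to all these bands. Then $\norm{h}\leq1$.

Evaluated at $\mu g^{-1}$, the equation~\eqref{eq:factor} reads
\begin{equation}
\label{eq:goal}
\lim_{z\to v_t}\pair{h}{\mu g^{-1}zg}=\pair{h_t}{\mu}.
\end{equation}
It is enough to check this when $\abs{\mu}\leq\sigma_iy$ for some $i\in I$ and $y\in G$,
since such measures span a dense subspace of $M_s$.
Let $F=(J,E)$ be such that $i\in J$ and $g,y\in E$, and put $s:=s(F,i)$.
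Then $\abs{\mu}\leq\sigma_{is}$, and so $\mu g^{-1}zg\in B_{its}$ for $z\in X_t(F)$.
As $v_{tF}$ contains $X_t(F)$ and converges to $e_G$,
\[
\lim_{z\to v_{tF}}\pair{h}{\mu g^{-1}zg}
=\lim_{z\to v_{tF}}\int\psi_{its}(xg^{-1}zg)\,d\mu(x)
=\int\psi_{its}\,d\mu .
\]
Along $\mathcal F$ we have $\abs{s}\geq\abs{\pi_i(E)}\to\infty$.
So~\eqref{eq:goal} follows from~\eqref{eq:lusin}.
\end{proof}

Fix $v_0$ and $v_1$ as in Theorem~\ref{th:factor}, and define ultrafilters
\[
u_0:=v_1,\qquad u_{n+1}:=v_0\di u_n,\qquad u_\omega:=\lim_{n\to p}u_n .
\]
Because~\eqref{eq:factor} holds for every $g$,
the equality of the two products at $v_0$ and $v_1$ gives information about all $u_n$.

\begin{lemma}
\label{lem:words}
For any sequence $\{h_n\}$ in the unit ball of $M_s^*$ there is $h$ in that ball such that
\begin{equation}
\label{eq:words}
\pair{m\di u_n}{h}=\pair{m}{h_n}
\end{equation}
for all $n\in\omega$ and all positive $m\in Z(v_0,v_1)\cap M_s^{**}$.
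In particular $u_n\cdot h=h_n$ and $u_\omega\cdot h=\lim_{n\to p}h_n$,
and every finite subfamily of $\{u_n\}_{n\leq\omega}$ is free on $M_s$.
\end{lemma}

\begin{proof}
For $f_0,f_1$ in the unit ball, let $[f_0,f_1]$ be an element provided for them
by Theorem~\ref{th:factor}.
If $0\leq f_0,f_1\leq1$ we may assume $0\leq[f_0,f_1]\leq1$:
apply the theorem to $2f_t-1$, take the real part, and rescale.
For $m\in Z(v_0,v_1)\cap M_s^{**}$ and $u\in\beta G$,
\eqref{eq:basic} and~\eqref{eq:factor} give
\[
\pair{m\di v_t\di u}{[f_0,f_1]}
=\lim_{g\to u}\pair{m\sq v_t}{g\cdot[f_0,f_1]}
=\lim_{g\to u}\pair{m}{g\cdot f_t}
=\pair{m\di u}{f_t}.
\]
For $f$ in the unit ball put $f^{(0)}:=[0,f]$ and $f^{(n+1)}:=[f^{(n)},0]$.
Since $u_0=v_1\di e_G$, induction yields
\[
\pair{m\di u_n}{f^{(k)}}=
\begin{cases}\pair{m}{f}&\text{if }k=n,\\0&\text{if }k\neq n.\end{cases}
\]

Let $q_n$ be the spectral projection of $1^{(n)}$ for the interval $(\frac12,1]$,
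and put $q_n':=q_n\prod_{k<n}(1-q_k)$.
Let $m$ be positive as well.
Then the positive functional $m\di u_n$ vanishes on $1-1^{(n)}$ and on $1^{(k)}$ for $k\neq n$.
Hence it vanishes on $1-q_n$ and on $q_k$ for $k\neq n$, and so it is carried by $q_n'$.
The projections $q_n'$ are mutually orthogonal,
so $h:=\sum_nq_n'h_n^{(n)}$ has norm at most $1$ and satisfies~\eqref{eq:words}.

Applying~\eqref{eq:words} to positive $m\in M_s$ we get $u_n\cdot h=h_n$,
and the formula for $u_\omega\cdot h$ follows by continuity.
For the last assertion use sequences $\{h_n\}$ that are eventually constant.
\end{proof}

Choose positive numbers $a_n$, $b_n$ for $n\leq\omega$ so that
the ratios $b_n/a_n$ are distinct and both $\sum a_n$ and $\sum b_n$ are at most $1/10$. Put
\[
a:=\sum_{n\leq\omega}a_nu_n,\qquad b:=\sum_{n\leq\omega}b_nu_n .
\]

\begin{lemma}
\label{lem:singular}
Let $G$ be small and $m\in M_s^{**}$.
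If $m\in Z(v_0,v_1,u_\omega)$ or $m\in Z(a,b)$ then $m\in M_s$.
\end{lemma}

\begin{proof}
Assume $\norm{m}=1$.
First we show that $m\in Z(a,b)$ implies $m\in Z(u_n)$ for all $n\leq\omega$.
Write $x_n:=m\sq u_n$ and $y_n:=m\di u_n$; these have norm at most $1$.
By the freeness in Lemma~\ref{lem:words},
$\norm{\sum c_nx_n}=\sum\abs{c_n}$ for finitely supported families $\{c_n\}$ of scalars,
and hence for all summable ones.
For a real number $r$ let $c_n:=b_n-ra_n$. Then $\sum c_nx_n=\sum c_ny_n$.
A functional of norm one that takes the value $\sum\abs{c_n}$ at this element
must take the value $\operatorname{sgn}c_n$ at both $x_n$ and $y_n$ whenever $c_n\neq0$.

Let $k\neq n$. The numbers $c_k$ and $c_n$ have equal signs for $r=0$,
and opposite signs for $r$ strictly between $b_k/a_k$ and $b_n/a_n$.
So $\norm{f+g}=\norm{f-g}=2$ for $f\in\{x_k,y_k\}$ and $g\in\{x_n,y_n\}$.
In an $L$-space this forces $f$ and $g$ to be disjoint.
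Thus the elements $x_n-y_n$ are mutually disjoint.
As $\sum a_n(x_n-y_n)=0$, they all vanish.

So $m$ lies in $Z(v_0,v_1,u_\omega)$ or in $Z(\{u_n\mid n\leq\omega\})$.
Each of these ultrafilters by itself is free on $M_s$,
so by Lemma~\ref{lem:positive} we may assume $m\geq0$.
Given $\{h_n\}$ in the unit ball of $M_s^*$, take $h$ from Lemma~\ref{lem:words}.
Then~\eqref{eq:words} holds in both cases, in the second because $u_n\cdot h=h_n$. Therefore
\[
\pair{m}{\lim_{n\to p}h_n}=\pair{m\sq u_\omega}{h}=\pair{m\di u_\omega}{h}
=\lim_{n\to p}\pair{m\di u_n}{h}=\lim_{n\to p}\pair{m}{h_n},
\]
and Lemma~\ref{lem:normal} applies.
\end{proof}

\begin{theorem}
\label{th:compact}
Let $G$ be a small infinite compact group.
Then $M(G)$ has a DTC set with two elements,
and a DTC set consisting of four characters of $M(G)^*$.
\end{theorem}

\begin{proof}
Define $\varphi_0$ and $\varphi_1$ by~\eqref{eq:phi} with $v=v_0$.
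We shall prove that
\[
D_2:=\{a+\varphi_0,\ b+\varphi_1\}
\quad\text{and}\quad
D_4:=\{v_0,v_1,u_\omega,\varphi_0\}
\]
are DTC sets. Take $m$ in $Z(D_2)$ or in $Z(D_4)$.

For both products, right multiplication by an ultrafilter respects the decomposition
$M(G)^{**}=L^1(G)^{**}\oplus M_s^{**}$,
and right multiplication by $\varphi_t$ has values in $L^1(G)^{**}$.
Comparing components in $M_s^{**}$, we see that the component of $m$ in $M_s^{**}$
lies in $Z(a,b)$ or in $Z(v_0,v_1,u_\omega)$.
By Lemma~\ref{lem:singular} it is a measure.
Subtract that measure from $m$, and then subtract the absolutely continuous part of $\res(m)$.
Now $m\in L^1(G)^{**}$ and $\mu:=\res(m)\in M_s$, and it remains to show that $m=0$.

If $m\in Z(D_4)$ then~\eqref{eq:res} gives $m=m\sq\varphi_0=m\di\varphi_0=\mu\varphi_0$.
Since $\res(v_0)=e_G$, it also gives
$m=m\sq v_0=m\di v_0=\mu\varphi_0\di v_0=\mu\varphi_1$.
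By Lemma~\ref{lem:category} we get $\mu=0$, and so $m=0$.

If $m\in Z(D_2)$ then~\eqref{eq:res} gives
$m-\mu\varphi_0=m\di a-m\sq a$ and $m-\mu\varphi_1=m\di b-m\sq b$.
Hence $\norm{m-\mu\varphi_t}\leq\norm{m}/5$ for $t=0,1$. By Lemma~\ref{lem:category},
\[
\tfrac45\norm{m}\leq\norm{\mu\varphi_0}\leq\norm{\mu}
\leq\norm{\mu\varphi_0-\mu\varphi_1}\leq\tfrac25\norm{m},
\]
and again $m=0$.
\end{proof}

\begin{corollary}
\label{cor:main}
Let $G$ be a small topological group that is locally compact,
or more generally complete in its two-sided uniformity.
Then $M(G)$ has a DTC set with at most two elements,
and in particular it is strongly Arens irregular.
\end{corollary}

\begin{proof}
A complete precompact group is compact, and finite groups present no problem.
Apply Theorems~\ref{th:nonprecompact} and~\ref{th:compact}.
\end{proof}


\section{Examples}
\label{sec:examples}

The first two examples show that the least size of a DTC set in Corollary~\ref{cor:main}
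may be two and may be one.

\begin{example}
\emph{Abelian groups.}

As observed in~\cite{DLS1}, if $A$ is commutative then $v\in Z(v)$ for every $v\in A^{**}$.
Also $Z(v)=A^{**}$ for $v\in A$.
So when $G$ is infinite and abelian, no singleton is a DTC set for $M(G)$.
\end{example}

\begin{example}
\emph{Countable discrete groups whose FC-centre has infinite index.}

For such $G$, Theorem~4.3 and the proof of Theorem~4.1 in~\cite{PS} provide
finite sets $F_n$ increasing to $G$ and points $x_n$ with the following properties:
The sets $F_nx_n$, $n\geq1$, are disjoint, and for $W:=\bigcup_nF_nx_n$
the sets $Wx_i^{-1}\cap Wx_j^{-1}$ are finite when $i\neq j$.
Put $v:=\lim_{n\to p}x_n$.
The construction~\eqref{eq:glue} shows that $\{v\}$ is free on $M(G)=\ell^1(G)$.
If $m\in Z(v)$ is positive then $\lim_{i\to p}m(Wx_i^{-1})=\norm{m}$.
So $m$ gives mass arbitrarily close to $\norm{m}$ to finite sets, and $m\in\ell^1(G)$.
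By Lemma~\ref{lem:positive}, the DTC ultrafilter $v$ constructed in~\cite{PS}
is thus a DTC set for the whole algebra $\ell^1(G)$.
\end{example}

Next we show that smallness cannot be dropped from Theorem~\ref{th:compact}.
A cardinal $\kappa$ is \emph{$\mu$-measurable}, in Mitchell's terminology,
if it is the critical point of an elementary embedding $j\colon V\to N$
into a transitive class $N$ that contains the ultrafilter
$\{X\subseteq\kappa\mid\kappa\in j(X)\}$.
Strong cardinals and supercompact cardinals have this property.
For the basic facts about elementary embeddings see~\cite[Ch.17]{J}.

\begin{theorem}
\label{th:large}
Let $\kappa$ be $\mu$-measurable and let $G$ be the compact group $\Ztwo^\kappa$.
Then every DTC set for $M(G)$ has cardinality at least $\kappa$.
\end{theorem}

\begin{proof}
Regard a measure on $\Ztwo^\alpha$ as the list of its values on cylinder sets,
indexed by the finite partial functions from $\alpha$ to $\Ztwo$.
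For $\beta\leq\alpha$ let $P_\beta\nu\in M(\Ztwo^\beta)$ be the image of
$\nu\in M(\Ztwo^\alpha)$ under the coordinate projection.

Take any $D\subseteq M(G)^{**}$ with $\abs{D}<\kappa$.
We claim that there are an infinite cardinal $\alpha<\kappa$
and a uniform ultrafilter $\mathcal U$ on $\alpha$ such that
\begin{equation}
\label{eq:reflect}
\lim_{\beta\to\mathcal U}\pair{v}{h_\beta\circ P_\beta}
=\pair{v}{\lim_{\beta\to\mathcal U}h_\beta\circ P_\beta}
\end{equation}
for every $v\in D$ and every family $\{h_\beta\}_{\beta<\alpha}$
with $h_\beta$ in the unit ball of $M(\Ztwo^\beta)^*$.

Let $j\colon V\to N$ witness that $\kappa$ is $\mu$-measurable.
By elementarity it is enough to prove the claim in $N$ for $j(\kappa)$ and
$j(D)=\{j(v)\mid v\in D\}$.
There we use $\alpha=\kappa$ and $\mathcal U=\{X\subseteq\kappa\mid\kappa\in j(X)\}\in N$.
Recall that $j$ fixes every element of $V_\kappa$, and that
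$\lim_{\beta\to\mathcal U}c(\beta)=j(c)(\kappa)$ for bounded $c\colon\kappa\to\mathbb C$.

Let $\{h_\beta\}_{\beta<\kappa}$ be a family as above in $N$.
Since $V_\kappa\subseteq N$, it is such a family in $V$ as well.
Let $h_\kappa$ be the term with index $\kappa$ of its image under $j$.
For $v\in D$ and $\beta<\kappa$, the number $\pair{j(v)}{h_\beta\circ P_\beta}$ computed in $N$
equals the number $c(\beta):=\pair{v}{h_\beta\circ P_\beta}$ computed in $V$. So in $N$
\[
\lim_{\beta\to\mathcal U}\pair{j(v)}{h_\beta\circ P_\beta}
=j(c)(\kappa)=\pair{j(v)}{h_\kappa\circ P_\kappa}.
\]
Any measure $\nu$ on $\Ztwo^\kappa$ in $N$ is also one in $V$.
It satisfies $P_\kappa j(\nu)=\nu$, because $j$ fixes the finite partial functions on $\kappa$
and the complex numbers. Hence
\[
\lim_{\beta\to\mathcal U}\pair{h_\beta}{P_\beta\nu}
=\pair{h_\kappa}{P_\kappa j(\nu)}=\pair{h_\kappa}{\nu}.
\]
Thus $\lim_{\beta\to\mathcal U}h_\beta\circ P_\beta=h_\kappa\circ P_\kappa$ in $N$,
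and the claim follows.

Now take $\alpha<\kappa$ and $\mathcal U$ as in the claim.
For $\beta\leq\alpha$ let $\lambda_\beta$ be the Haar measure of the subgroup
$H_\beta$ of the points of $G$ that vanish on $\beta$.
Put $m:=\lim_{\beta\to\mathcal U}\lambda_\beta\in M(G)^{**}$.
For $\nu\in M(G)$, the convolution $\lambda_\beta*\nu$ is the product of $P_\beta\nu$
and the Haar measure on the remaining coordinates.
So for $h$ in the unit ball of $M(G)^*$ we have $h\cdot\lambda_\beta=h_\beta\circ P_\beta$
with $\norm{h_\beta}\leq1$.
For this family, \eqref{eq:reflect} says that $\pair{m\sq v}{h}=\pair{m\di v}{h}$.
Hence $m\in Z(D)$.

On continuous functions $m$ agrees with $\lambda_\alpha$.
But $\lambda_\beta(H_\alpha)=0$ for all $\beta<\alpha$,
so $m$ vanishes on the functional $\nu\mapsto\nu(H_\alpha)$, while $\lambda_\alpha(H_\alpha)=1$.
Therefore $m\notin M(G)$, and $D$ is not a DTC set.
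\end{proof}


\section{Open problems}

Among small groups, Theorems~\ref{th:nonprecompact} and~\ref{th:compact}
leave out only the proper dense subgroups of compact groups.
\begin{question}
Does $M(G)$ have a finite DTC set for every small precompact group $G$?
Is it at least strongly Arens irregular?
\end{question}

The two elements in Theorem~\ref{th:compact} are not characters.
\begin{question}
When $G$ is the circle group, do two characters of $M(G)^*$ form a DTC set for $M(G)$?
\end{question}

There is a gap between the cardinals in Theorems~\ref{th:compact} and~\ref{th:large}.
\begin{question}
What is the least cardinal $\kappa$ for which $M(\Ztwo^\kappa)$ has no finite DTC set?
Can it be the least measurable cardinal?
\end{question}


\end{document}
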